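# A Lagrange multiplier proof of the adjoint theorem for discrete symplectic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Zemánek showed that the adjoint of the minimal relation of a discrete symplectic system is its maximal relation, with no definiteness assumption. We prove this from one summation by parts and one elementary fact of linear algebra. The required representative of an element of the adjoint is, up to a shift, a Lagrange multiplier for the difference equation itself. No initial value problem is solved, and no fundamental matrix or description of the range of the pre-minimal relation is needed. The formula for the deficiency indices follows by rank–nullity.

## 1. The theorem

Let $J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}$, so that $J^*=J^{-1}=-J$. For $k\in\mathbb N_0$, let $S_k$ and $\Psi_k$ be complex $2n\times2n$ matrices with

$$
S_k^*JS_k=J,\qquad \Psi_k=\Psi_k^*\ge0,\qquad \Psi_kJ\Psi_k=0. \tag{1}
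$$

These are exactly the standing hypotheses of [CZ]. The first implies that $S_k$ is invertible. For a sequence $u:\mathbb N_0\to\mathbb C^{2n}$, put

$$
(Lu)_k=J(u_k-S_ku_{k+1}),\qquad (\Psi u)_k=\Psi_ku_k.
$$

The discrete symplectic system is $Lu=\lambda\Psi u$.

Let $\ell^2_\Psi$ be the space of sequences with $\sum_k u_k^*\Psi_ku_k<\infty$. Identifying $u$ and $v$ when $\Psi u=\Psi v$ gives a Hilbert space $\mathcal H$ of classes $[u]$, with $\langle[u],[v]\rangle=\sum_k u_k^*\Psi_kv_k$.

Let $F$ be the space of finitely supported sequences, and let $F_0=\{y\in F:y_0=0\}$. The maximal, pre-minimal and minimal relations in $\mathcal H$ are

$$
\begin{aligned}
T_{\max}&=\{([u],[f]) : u,f\in\ell^2_\Psi,\ Lu=\Psi f\},\\
T_0&=\{([y],[g]) : y\in F_0,\ g\in\ell^2_\Psi,\ Ly=\Psi g\},\\
T_{\min}&=\overline{T_0}.
\end{aligned}
$$

The adjoint $T^*$ of a relation $T$ consists of the pairs $([z],[f])$ such that $\langle[f],[y]\rangle=\langle[z],[g]\rangle$ for all $([y],[g])\in T$.

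**Theorem** (Clark and Zemánek [CZ, Theorem 5.10]). *Under (1),*

$$
T_0^*=T_{\min}^*=T_{\max}.
$$

This is the main structural result of [CZ]. It underlies the deficiency index results there and the extension theory in [ZC1, ZC2].

The difficulty is that every $\Psi_k$ is singular. One cannot test against an arbitrary $y\in F_0$, because $Ly$ need not have the form $\Psi g$. Also, an arbitrary representative of $[z]$ need not satisfy the equation, so a suitable one must be found.

## 2. Previous proofs and what is new

**The original proof.** The proof in [CZ] is modelled on work of Lesch and Malamud [LM] and Ren and Shi [RS]. It uses the Lagrange identity, stabilization of the ranks of Gram matrices of solutions (Lemmas 3.7–3.8), decompositions of weighted sequence spaces (Lemmas 5.5–5.7), variation of constants (Lemma 5.8), and a final truncation argument.

**The shortest known method.** A shorter route is the classical argument for ordinary differential operators [W]. Eckhardt and Teschl [ET, §4] use it for relations. Ghatasheh and Weikard [GW, Theorem 3.4] use it for first-order systems with measure coefficients and no definiteness assumption. It is the simplest previous method I know. Transcribed economically to the present setting, it has five steps.

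1. Prove Green's identity, which gives $T_{\max}\subseteq T_0^*$.
2. Given $([z],[f])\in T_0^*$, solve initial value problems to obtain a fundamental matrix $\Phi$ of $Lu=0$ and a particular solution $w$ of $Lw=\Psi f$.
3. Show that, for $g\in F$, the equation $Ly=\Psi g$ has a solution in $F_0$ whenever $\sum_k\Phi_k^*\Psi_kg_k=0$. This takes variation of constants, or another initial value problem together with Green's identity.
4. Apply Green's identity to $w$ to show that $z-w$ annihilates all these $g$.
5. Use linear algebra: a functional vanishing on the kernel of a linear map factors through that map. This gives $\xi\in\mathbb C^{2n}$ with $[z]=[w+\Phi\xi]$.

In [GW], the last step is carried out with orthogonal complements on compact subintervals.

**What is new.** The proof below keeps the tools of steps 1 and 5 and eliminates steps 2, 3 and 4. We regard $y$ and $g$ as independent variables and apply the factorization directly to the map

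$$
(y,g)\longmapsto Ly-\Psi g.
$$

The resulting multiplier gives the required representative at once. The factorization now takes place in countable rather than finite dimension, but its proof is the same extension of a basis, and it is included below.

The linear algebra is classical. It is the duality behind Toeplitz's solvability criterion for row-finite linear systems [T]. Kalmes [K] and Koberstein and Schmidt [KS] use the same duality to prove surjectivity of operators on graphs. The contribution here is its direct application to the adjoint theorem, which I have not seen elsewhere.

## 3. The proof

Write $(a\mid b)=\sum_k a_k^*b_k$ for an arbitrary sequence $a$ and for $b\in F$. Every such sum is finite.

**Lemma.** *Let $V$ be a complex vector space, and let $A:V\to F$ and $\ell:V\to\mathbb C$ be linear. If $\ell$ vanishes on $\ker A$, then there is a sequence $p$ with $\ell(v)=(p\mid Av)$ for all $v\in V$.*

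*Proof.* The rule $\mu(Av)=\ell(v)$ defines a linear functional on $\operatorname{ran}A$. The coordinate unit sequences $e$ form a countable basis of $F$. Go through them in turn, and whenever $e$ lies outside the current domain of $\mu$, extend $\mu$ linearly by setting $\mu(e)=0$. This defines $\mu$ on $F$. The sequence $p$ with coordinates $\overline{\mu(e)}$ satisfies $\mu=(p\mid\cdot\,)$. ∎

**Proof of the Theorem.** Continuity of the inner product gives $T_{\min}^*=T_0^*$. We show that $T_0^*=T_{\max}$.

Put $(Ru)_k=S_ku_{k+1}$, so that $L=J(I-R)$. For any sequence $u$ and any $y\in F_0$, the conditions $S_k^*JS_k=J$ and $y_0=0$ give $(Ru\mid JRy)=(u\mid Jy)$. Hence

$$
(Ru\mid Ly)=(Ru-u\mid Jy)=(Lu\mid y). \tag{2}
$$

Since $Ru-u=JLu$ and $\Psi J\Psi=0$, we also have

$$
Lu=\Psi f\quad\Longrightarrow\quad \Psi Ru=\Psi u. \tag{3}
$$

In the definition of $T_0$, the sequence $\Psi g=Ly$ is finitely supported, so we may take $g\in F$ without changing $[g]$. Thus, for $z,f\in\ell^2_\Psi$, we have $([z],[f])\in T_0^*$ if and only if the linear functional

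$$
\ell(y,g)=(\Psi f\mid y)-(\Psi z\mid g)
$$

vanishes on the kernel of

$$
A:F_0\times F\to F,\qquad A(y,g)=Ly-\Psi g.
$$

If $Lz=\Psi f$, then (2) and (3) give $\ell(y,g)=(Rz\mid A(y,g))$, which vanishes on $\ker A$. So $T_{\max}\subseteq T_0^*$.

Conversely, suppose $\ell$ vanishes on $\ker A$. The Lemma gives a sequence $p$ with $\ell(y,g)=(p\mid Ly-\Psi g)$. Define

$$
u_0=p_0-J\Psi_0f_0,\qquad u_{k+1}=S_k^{-1}p_k\quad(k\ge0).
$$

Then $Ru=p$ and $(Lu)_0=\Psi_0f_0$. By (2),

$$
(\Psi f\mid y)-(\Psi z\mid g)=(Lu\mid y)-(\Psi Ru\mid g)
\qquad\text{for all }y\in F_0,\ g\in F.
$$

Comparing coefficients of $y$ gives $(Lu)_k=\Psi_kf_k$ for $k\ge1$, so $Lu=\Psi f$. Comparing coefficients of $g$ and using (3) gives $\Psi z=\Psi Ru=\Psi u$. Therefore $u\in\ell^2_\Psi$ and $[u]=[z]$, so $([z],[f])\in T_{\max}$. ∎

## 4. The deficiency indices

Since $T_0\subseteq T_{\max}$, the Theorem shows that $T_{\min}$ is symmetric. For completeness we derive the companion formula [CZ, Theorem 5.11]. For $\lambda\in\mathbb C$, put

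$$
M_\lambda=\{u\in\ell^2_\Psi:Lu=\lambda\Psi u\},\qquad
\widetilde M_\lambda=\{[z]:([z],\lambda[z])\in T_{\min}^*\},
$$

and let $N=\{u:Lu=0,\ \Psi u=0\}$.

A fundamental matrix enters only now, because the formula in [CZ] is stated in terms of one. Fix any $\nu\in\mathbb C$ and $k_0\in\mathbb N_0$. The equation $Lu=\nu\Psi u$ reads

$$
S_ku_{k+1}=(I+\nu J\Psi_k)u_k.
$$

The matrix $I+\nu J\Psi_k$ is invertible because $(J\Psi_k)^2=0$. So the solutions are the sequences $\Phi\xi$, $\xi\in\mathbb C^{2n}$, where $\Phi$ is the matrix solution with $\Phi_{k_0}=I$. For a finite interval $K\subset\mathbb N_0$, put

$$
\varphi(K)=\sum_{k\in K}\Phi_k^*\Psi_k\Phi_k.
$$

**Corollary.** *If $K$ is chosen so that $\operatorname{rank}\varphi(K)$ is maximal, then for every $\lambda\in\mathbb C$,*

$$
\dim M_\lambda-\dim\widetilde M_\lambda=\dim N=2n-\operatorname{rank}\varphi(K).
$$

*Proof.* By the Theorem, $[z]\in\widetilde M_\lambda$ if and only if some $u\in[z]$ satisfies $Lu=\lambda\Psi z=\lambda\Psi u$. So $u\mapsto[u]$ maps $M_\lambda$ onto $\widetilde M_\lambda$. Its kernel is $N$, which gives the first equality.

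The space $N$ consists of the solutions $\Phi\xi$ with $\Psi\Phi\xi=0$. Since $\Psi_k\ge0$, this condition says that $\xi\in\ker\varphi(K')$ for every finite interval $K'$. These kernels decrease as the interval grows. By maximality, they equal $\ker\varphi(K)$ once $K'\supseteq K$. Hence $\dim N=\dim\ker\varphi(K)$. ∎

In particular, the deficiency index equals the number of linearly independent square summable solutions exactly when $N=\{0\}$, that is, when the system is definite.

## 5. Remarks

**5.1. The argument applies where steps 2–4 are unavailable.** Let $X$ be a countable set. Let $H=(H_{xx'})_{x,x'\in X}$ be a Hermitian matrix of $m\times m$ blocks, with finitely many nonzero blocks in each row. Let $W=(W_x)_{x\in X}$ be positive semidefinite $m\times m$ weights. Define $F$, $\ell^2_W$ and the classes $[u]$ as before, now for functions $X\to\mathbb C^m$.

**Proposition.** *The adjoint of $\{([y],[g]):y,g\in F,\ Hy=Wg\}$ is*

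$$
\{([u],[f]):u,f\in\ell^2_W,\ Hu=Wf\}.
$$

*Proof.* The Lemma holds on $X$ with the same proof, and its converse is immediate. So $([z],[f])$ lies in the adjoint if and only if there is a function $u$ such that, for all $y,g\in F$,

$$
(Wf\mid y)-(Wz\mid g)=(u\mid Hy-Wg)=(Hu\mid y)-(Wu\mid g).
$$

This says precisely that $Hu=Wf$ and $Wu=Wz$. ∎

Here $Hu=0$ may have infinitely many independent solutions, as it does for the Laplacian on $\mathbb Z^2$. There need not be any well-posed initial value problem.

**5.2. A step in the original proof.** The proof in [CZ] uses the decomposition in Lemma 5.7 of that paper. For $\lambda=0$, it asserts that the space of classes of finitely supported sequences is the sum of two subspaces. The first is the kernel of $[g]\mapsto\sum_k\Phi_k^*\Psi_kg_k$. The second consists of classes of solutions of $Lu=0$ that have finitely supported representatives.

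As stated, this fails for $n=1$, $S_k=I$ and $\Psi_k=\operatorname{diag}(1,0)$. The first subspace has codimension one, while the second is zero because all solutions are constant. Step 5 of the classical argument repairs this point, and the proof in Section 3 uses no such decomposition.
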